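\documentclass[12pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage[all,cmtip]{xy}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\uA}{\underline{A}}
\newcommand{\uP}{\underline{P}}
\newcommand{\uR}{\underline{R}}
\newcommand{\APL}[1]{\underline{A_{PL}(#1)}}
\DeclareMathOperator{\Sing}{Sing}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title{A short proof of compact realization\\ for torus equivariant algebraic models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

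\begin{abstract}
Let $T$ be a compact torus. We give a short proof of Zoller's theorem which determines the finite systems of cochain algebras that model $T$-simply connected $T$-CW-complexes, and among them those that model finite complexes. A single mapping cone lifts the degree $2$ classes of a system to the cochain level. An explicit gluing of principal torus bundles then produces a $T$-space, which is approximated by attaching cells. From rational homotopy theory we need only the nonequivariant realization theorem. We also correct two points in the wording of the original statement.
\end{abstract}

\section{Introduction}

Which algebraic data can arise from an action of a compact torus $T$ on a finite complex? In the absence of an action, Quillen and Sullivan \cite{Quillen,Sullivan} settled the rational version of this question: a commutative cochain algebra models a finite simply connected complex as soon as its cohomology is finite dimensional, connected, and zero in degree $1$. An action brings new restrictions, because Borel localization ties the equivariant cohomology of a finite complex to that of its fixed point sets. Zoller \cite{Zoller} showed that for models which record all fixed point sets, localization and finite generation are the only obstructions to finiteness. His results on equivariant cohomology algebras and on GKM graphs rest on this theorem. Our aim is to give it a simpler proof.

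The models go back to Mandell and Scull \cite{MS}. To a $T$-space $X$ one assigns the system $\APL{X}$ of the algebras $A_{PL}(X^H_{T/U})$, where $U\subset H$ are subgroups, $U$ is connected, and $X^H_{T/U}$ is the Borel construction of the $T/U$-action on $X^H$. Zoller restricts to a finite set $\D$ of pairs $(U,H)$ and retains from the Borel fibrations only the maps $R_{T/U}:=H^*(B(T/U))\to H^*(X^H_{T/U})$. These form a so-called cohomology $\uR$-structure. Two systems are \emph{equivalent} if a zigzag of quasi isomorphisms preserving this structure joins them. We call $X$ \emph{$T$-simply connected} if all path components of all $X^H$ are simply connected, and of \emph{$T$-finite $\Q$-type} if all $H^k(X^H;\Q)$ are finite dimensional. With the remaining terms as in Section \ref{sec:systems}, the result reads as follows (see Theorem \ref{thm:main}).

\begin{thm*}
Let $C$ be a finite set of subgroups of $T$ which contains $1$ and $T$ and is closed under intersection. Let $\D$ be the associated poset and $\uA$ a $\D$-system with a cohomology $\uR$-structure.
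\begin{enumerate}[(i)]
\item The system $\uA$ is equivalent to $\APL{X}$ for some $T$-simply connected $T$-CW-complex $X$ of $T$-finite $\Q$-type with isotropy groups in $C$ if and only if it has these properties: it satisfies the triviality condition, it is spacelike, $H^*(\uA)$ is of finite type, $H^1(\uA)=0$, and $\uR^2\otimes H^0(\uA)\to H^2(\uA)$ is injective.
\item In this case, a finite such $X$ exists if and only if $\uA$ satisfies the localization condition and each $H^*(\uA(U,H))$ is a finitely generated $R_{T/U}$-module.
\end{enumerate}
\end{thm*}

This is the main theorem of \cite{Zoller}, with two corrections to the wording of the arXiv version, to which all our references point. The isotropy groups must be allowed to range over the closure of the given collection. For disconnected $H$, the localization condition must refer to subtori of $T/H$. Remark \ref{rem:wording} shows that the statement fails without either correction.

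The original proof occupies Sections 3--5 of \cite{Zoller}. It develops a lifting theory for systems, based on surjectivity onto limits of subdiagrams, and uses it to strictify the $\uR$-structure by induction over subtori. A second induction builds the space and its comparison with $\uA$ together, so that maps of cochain algebras must be carried through every cell attachment. Zoller also points out another route: keep the strictification, obtain a $T$-space from \cite{MS} and Elmendorf's theorem \cite{Elmendorf}, and approximate that space afterwards.

We follow the order of this second route, but use neither the strictification of \cite{Zoller} nor the results of \cite{MS,Elmendorf}. Two direct constructions replace them. First, the triviality condition says that a certain mapping cone has no cohomology below degree $2$, and the free algebra on its truncation strictifies the whole $\uR$-structure at once. Second, Sullivan realization then yields free $T/U$-spaces $W(U,H)$, and the space
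\[
\coprod_{K_0\subsetneq\dots\subsetneq K_n\text{ in }C} W(K_0,K_n)\times\Delta^n\Big/\!\sim
\]
realizes $\uA$. What is left is a CW-approximation, in which no cochain algebras occur. In particular we need no relative Sullivan models, no homotopies of algebra maps, and no limits over subdiagrams.

Several ingredients are borrowed. Realizing a model by a principal torus bundle is classical for free actions \cite{Halperin}. The gluing is a realization of a diagram of spaces as in \cite[Section 4.G]{Hatcher}. It is in the spirit of Elmendorf's bar construction and of the way a stratified space is assembled from its links \cite{Douteau}. The cell attachment is a rational, equivariant form of a standard argument (cf.\ \cite{Wall}). The induction over isotropy groups in the last step, and the use of localization to bound the number of cells, are Zoller's. We do not treat the description of the homotopy category in \cite[Section 7]{Zoller}.

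Section \ref{sec:systems} contains the definitions and shows that the conditions are necessary. Section \ref{sec:strict} is the strictification, and Section \ref{sec:real} constructs the space. Apart from Theorem \ref{thm:BG} we use only textbook material, such as the Serre spectral sequence, the rational Hurewicz and Whitehead theorems, and cellular approximation; see \cite{FHT,Hatcher,tomDieck}.

\section{The systems attached to a $T$-space}\label{sec:systems}

All (co)homology is rational. Cochain algebras are commutative, unital and nonnegatively graded, and the zero algebra is allowed. Subgroups are closed, and $H_0$ denotes the identity component of $H$. Spaces are compactly generated. Weak and rational equivalences are always meant in the nonequivariant sense, and the relative groups of a map are those of its mapping cylinder. We use Milnor's functorial universal bundles $EG\to BG$ and write $X_G=(EG\times X)/G$.

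\subsection{Basic definitions}

Fix a finite set $C$ of subgroups of $T$ which contains $1$ and $T$ and is closed under intersection. For $K\subset T$ let $m(K)$ be the smallest member of $C$ containing $K$. If the isotropy groups of $X$ lie in $C$, then $X^K=X^{m(K)}$.

Let $\E$ be the set of pairs $(U,H)$ such that $U\subset H\in C$ and $U_0$ is the identity component of a member of $C$. Order it by
\[
(U,H)\leq (U',H')\iff U\supset U'\text{ and }H\subset H'.
\]
The poset $\D\subset\E$ of the theorem consists of the pairs with $U$ connected. The larger poset is auxiliary and serves to produce disconnected isotropy groups.

Put $V_U=H^2(B(T/U))$, so that $R_{T/U}=\Q[V_U]$. We view $V_U$ as the subspace of $V=H^2(BT)$ spanned by the characters which are trivial on $U$. Thus $V_L\subset V_K$ if and only if $K_0\subset L$, and in particular $V_U=V_{U_0}$. For $K\supset U$, let $S_{T/U}(K)\subset R_{T/U}$ be the multiplicative set generated by $V_U\setminus V_K$.

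\begin{defn}
A \emph{system} over $\D$ or $\E$ is a covariant functor $\uA$ from that poset to cochain algebras. A \emph{cohomology $\uR$-structure} on it is a natural map of graded algebras $\rho\colon\uR\to H^*(\uA)$, where $\uR(U,H)=R_{T/U}$. Quasi isomorphisms of systems are defined entrywise.
\end{defn}

The Borel fibrations give such a structure on $\APL{X}\colon (U,H)\mapsto A_{PL}(X^H_{T/U})$.

\subsection{Conditions on cohomology $\uR$-structures}

\begin{defn}
Let $\uA$ be a system with a cohomology $\uR$-structure.
\begin{itemize}
\item It satisfies the \emph{triviality condition} \textbf{(TC)} if for all $(U,H)\leq(U',H)$ the map
\[R_{T/U'}\otimes_{R_{T/U}}H^*(\uA(U,H))\to H^*(\uA(U',H))\]
is bijective.
\item It satisfies the \emph{localization condition} \textbf{(LC)} if for all $(U,H)$ and all $K\supset H$ such that $K/H$ is a torus, the map $H^*(\uA(U,H))\to H^*(\uA(U,m(K)))$ becomes bijective after inverting $S_{T/U}(K)$.
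\item It is \emph{spacelike} if each $H^0(\uA(U,H))$ is a finite product of copies of $\Q$.
\item We call it \emph{admissible} if it satisfies \textbf{(TC)} and is spacelike, $H^*(\uA)$ is of finite type, $H^1(\uA)=0$, and each $V_U\otimes H^0(\uA(U,H))\to H^2(\uA(U,H))$ is injective.
\end{itemize}
\end{defn}

These conditions are invariant under equivalence. Their necessity is standard \cite{AP}, and we recall the argument.

\begin{lem}\label{lem:necessary}
Let $X$ be a $T$-CW-complex with isotropy groups in $C$.
\begin{enumerate}[(i)]
\item If $X$ is $T$-simply connected and of $T$-finite $\Q$-type, then the $\D$-system $\APL{X}$ is admissible.
\item If $X$ is finite, then the $\E$-system $\APL{X}$ satisfies \textbf{(LC)}, and its cohomology is entrywise finitely generated over $\uR$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The space $X^H$ has finitely many components $X_i$, each invariant under $G=T/U$. By the Serre spectral sequence, $H^*_G(X_i)$ is connected and of finite type, it vanishes in degree $1$, and $V_U$ injects into it. For subtori $U'\subset U$ we have $T/U'\cong U/U'\times T/U$, and the first factor acts trivially on $X^H$. So \textbf{(TC)} follows from the K\"unneth theorem.

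(ii) For $L\supset U$ we have $H^*_{T/U}(T/L)=R_{T/U}/(V_L)$. Induction over the cells gives finite generation. Let $K/H$ be a torus, so that $K=HK_0$. A cell of $X^H$ outside $X^K=X^{m(K)}$ has orbit type $T/L$ with $H\subset L$ and $K_0\not\subset L$. Hence $V_L\not\subset V_K$, and an element of $S_{T/U}(K)$ annihilates $R_{T/U}/(V_L)$. Another induction over the cells gives $S_{T/U}(K)^{-1}H^*_{T/U}(X^H,X^K)=0$.
\end{proof}

\begin{rem}\label{rem:wording}
(a) In \cite{Zoller}, $C$ is any finite collection, $\D$ is formed from the closure of $C\cup\{1,T\}$ under intersection, and the isotropy groups are said to lie in $C$. They can only be required to lie in the closure, which is what the proof there provides. Indeed, for $T=S^1$ and $C=\{T\}$, the system of the rotation of $S^2$ is admissible but is not equivalent to that of a trivial action.

(b) In \cite{Zoller}, \textbf{(LC)} is stated for tori $K\supset H$. For connected $H$ this is our condition, but for disconnected $H$ it is too weak. Take $T=S^1\times S^1$, $R_T=\Q[x,y]$, $H=\{\pm1\}\times 1$ and $C=\{1,H,T\}$. Define an admissible system with zero differential by
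\[
\uA(T,T)=\Q,\qquad \uA(1,1)=\uA(1,T)=R_T,\qquad \uA(1,H)=R_T[e]/(xe,e^2),
\]
where $|e|=4$ and $e$ maps to $0$ in $\uA(1,T)$. All entries are finitely generated modules. Every nontrivial torus $K$ has $m(K)=T$, and every torus $K\supset H$ has $x\in S_T(K)$. So the condition for tori holds. However, $e$ survives localization for $K=\{\pm1\}\times S^1$. By Lemma \ref{lem:necessary}, no finite complex with isotropy groups in $C$ realizes $\uA$.
\end{rem}

A $\D$-system extends to $\E$ by $\uA(U,H):=\uA(U_0,H)$. Since $V_U=V_{U_0}$, the cohomology $\uR$-structure extends too, and admissibility, \textbf{(LC)} and finite generation are preserved. From now on all systems are defined over $\E$.

\section{Strictification}\label{sec:strict}

To lift a cohomology $\uR$-structure to cochains we choose cocycles at the entry $(1,1)$ only. The proof shows that this single choice suffices.

\begin{prop}\label{prop:strict}
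Let $\uA$ be a system with a cohomology $\uR$-structure $\rho$ satisfying \textbf{(TC)}. Then there are a system $\uP$, an isomorphism $H^*(\uP)\cong\uR$, and a morphism $\uP\to\uA$ which induces $\rho$.
\end{prop}

\begin{proof}
Choose a linear map $s\colon V\to\uA(1,1)$ which sends each $v$ to a cocycle representing $\rho(v)$. Regard $V_U$ as a complex concentrated in degree $2$. The chain map
\[
\phi\colon \uA(U,H)\oplus V_U\longrightarrow\uA(1,H),\qquad (a,v)\longmapsto a|_{(1,H)}-s(v)|_{(1,H)},
\]
is natural in $(U,H)$; the bars denote structure maps of $\uA$. Let $F$ be its shifted mapping cone:
\[
F^n=(\uA(U,H)\oplus V_U)^n\oplus\uA(1,H)^{n-1},\qquad d(a,v,b)=(da,\,0,\,\phi(a,v)-db).
\]
As an $R_{T/U}$-module, $R_T$ is free on $1$ and on elements of degree $\geq2$. So by \textbf{(TC)} the map $H^*(\uA(U,H))\to H^*(\uA(1,H))$ is injective, and it is bijective in degrees $0$ and $1$. The long exact sequence of the cone now gives
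\[
H^0(F)=H^1(F)=0,\qquad H^2(F)\cong\ker H^2(\phi)=\{(\rho(v),v)\mid v\in V_U\}.
\]
Hence the subcomplex $L=(F^0\to F^1\to \ker d|_{F^2})$ is natural in $(U,H)$ and has cohomology $V_U$, concentrated in degree $2$. The projection $L\to\uA(U,H)$ induces $\rho|_{V_U}$.

Let $\uP(U,H)=\Lambda L$ be the free commutative cochain algebra on the complex $L$. Over $\Q$ we have $H^*(\Lambda L)=\Lambda H^*(L)=R_{T/U}$. The projection extends to the required morphism $\uP\to\uA$.
\end{proof}

We will apply this to the product $\uA\times\APL{*}$, which satisfies \textbf{(TC)} whenever $\uA$ does. The result is a pair of morphisms
\begin{equation}\label{eq:span}
\uA\longleftarrow\uP\longrightarrow\APL{*}
\end{equation}
which induce $\rho$ and the identity of $\uR$, respectively.

\section{Realization}\label{sec:real}

The space is built in three steps. From \eqref{eq:span} we obtain a free $T/U$-space $W(U,H)$ for each entry of the system. We glue these into one $T$-space $Z$, and finally we replace $Z$ by a complex with few cells.

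\subsection{Principal bundles}

Let $\langle-\rangle$ be the functor from cochain algebras to simplicial sets which is adjoint to $A_{PL}$. We use the following classical theorem \cite[Sections 4 and 8--10]{BG}; see also \cite[Section 17]{FHT}.

\begin{thm}[Sullivan, Bousfield--Gugenheim]\label{thm:BG}
Cochain algebras admit a functorial cofibrant replacement $QA\xrightarrow{\simeq}A$. If $H^*(A)$ is of finite type with $H^0(A)=\Q$ and $H^1(A)=0$, then $|\langle QA\rangle|$ is a simply connected rational space, and the unit $QA\to A_{PL}(\langle QA\rangle)$ is a quasi isomorphism.
\end{thm}

As in \cite[Section 3.1]{Zoller}, this extends to spacelike algebras. Such an algebra is the product of the algebras $eA$, where $e$ runs over the primitive idempotents of $H^0(A)\subset A^0$. Given $f\colon A\to A'$ and a primitive idempotent $e'$ of $H^0(A')$, exactly one $e$ satisfies $f(e)e'=e'$, and $f$ induces a morphism $eA\to e'A'$. Hence $\prod_eQ(eA)$ and $S(A):=\coprod_e\langle Q(eA)\rangle$ are functorial in $A$. If $H^*(A)$ is of finite type and $H^1(A)=0$, we get natural quasi isomorphisms
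\begin{equation}\label{eq:zigzag}
A\longleftarrow\prod_eQ(eA)\longrightarrow A_{PL}(S(A))\longleftarrow A_{PL}(|S(A)|).
\end{equation}

\begin{prop}\label{prop:bundles}
Let $\uA$ be admissible. There is a contravariant functor $W$ from $\E$ to $T$-spaces with the following properties.
\begin{enumerate}[(i)]
\item Every point of $W(U,H)$ has isotropy group $U$, and every path component of $W(U,H)$ is simply connected.
\item For $(U,H)\leq(U',H)$, the map $W(U',H)\to W(U,H)$ is a weak equivalence.
\item The system $(U,H)\mapsto A_{PL}(W(U,H)_{T/U})$ is equivalent to $\uA$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $\uP$ as in \eqref{eq:span}. Write $G=T/U$, and omit the argument $(U,H)$ when it is fixed. Put $Y=|S(\uA)|$. The first map of \eqref{eq:span} induces $Y\to|S(\uP)|$. The second gives a quasi isomorphism $Q\uP\to A_{PL}(BG)$, whose adjoint is a rational equivalence $\Sing BG\to S(\uP)$. Let $B_\Q$ be the double mapping cylinder of
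\[|S(\uP)|\longleftarrow|\Sing BG|\xrightarrow{\ \simeq\ } BG.\]
It is weakly equivalent to $|S(\uP)|$. We have obtained maps
\[
Y\xrightarrow{\ p\ }B_\Q\xleftarrow{\ j\ }BG,
\]
natural in $(U,H)$, in which $j$ is a rationalization. By \eqref{eq:zigzag}, the system $A_{PL}(Y)$ with the structure $p^*(j^*)^{-1}$ is equivalent to $\uA$. Define
\[
W=\{(y,\gamma,z)\in Y\times B_\Q^{[0,1]}\times EG\mid \gamma(0)=p(y),\ \gamma(1)=j([z])\},
\]
with $G$ acting on the last coordinate. This action is free, and $W$ is a functor on $\E$. Since $EG$ is contractible, $W$ is a homotopy fibre of $p$.

(i) Each component $Y_i$ of $Y$ is simply connected and rational. By admissibility, $H^2(B_\Q)\to H^2(Y_i)$ is injective. Dually, $\pi_2(Y_i)\to\pi_2(B_\Q)$ is surjective. So the part of $W$ over $Y_i$ is simply connected.

(ii) Choose a basis of a complement of $V_U$ in $V_{U'}$, and represent it by a map from $B_\Q(U',H)$ to $J=K(\Q^r,2)$. We obtain a commutative square
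\[
\xymatrix{
Y(U',H)\ar[r]\ar[d]_p & Y(U,H)\times J\ar[d]^{p\times\mathrm{id}}\\
B_\Q(U',H)\ar[r] & B_\Q(U,H)\times J.
}
\]
The lower map is a rational equivalence because $R_{T/U'}\cong R_{T/U}\otimes H^*(J)$, and the upper one is a rational equivalence by \textbf{(TC)}. All four spaces have simply connected rational components, so both maps are weak equivalences. They therefore induce a weak equivalence of homotopy fibres, which is (ii).

(iii) Consider the natural maps $W_G\to W/G\to Y$. The bundle $W\to W/G$ is the pullback of $EG\to BG$ along the projection $W/G\to BG$. Hence the first map is a weak equivalence, and its composite with this projection is homotopic to the Borel fibration. The second map is a fibration whose fibre is the homotopy fibre of $j$. That fibre is a $K((\Q/\mathbb{Z})^{\dim G},1)$, so it is rationally acyclic. Thus $W_G\to Y$ is a rational equivalence. It respects the cohomology $\uR$-structures, because the paths $\gamma$ form a homotopy between the maps $W/G\to B_\Q$ through $Y$ and through $BG$.
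\end{proof}

\subsection{Gluing along chains of subgroups}

Let $\Sigma_H$ be the simplicial complex of nonempty chains in $\{K\in C\mid K\supset H\}$, and write $\Delta_\sigma$ for the simplex of a chain $\sigma$. Suppose we are given $T$-spaces $F(\sigma)$ for $\sigma\in\Sigma_H$, with compatible $T$-maps $F(\sigma)\to F(\tau)$, $w\mapsto w|_\tau$, for $\tau\subset\sigma$. Set
\[
\|F\|_H=\coprod_{\sigma\in\Sigma_H}F(\sigma)\times\Delta_\sigma\Big/\!\sim,\qquad (w,t)\sim(w|_\tau,t)\ \text{ for }t\in\Delta_\tau\subset\Delta_\sigma.
\]
This $T$-space is built by attaching the finitely many $F(\sigma)\times\Delta_\sigma$ along $F(\sigma)\times\partial\Delta_\sigma$. By the gluing lemma, a natural weak equivalence $F\to F'$ induces a weak equivalence $\|F\|_H\to\|F'\|_H$.

\begin{prop}\label{prop:gluing}
Every admissible system $\uA$ is equivalent to $\APL{Z}$ for some $T$-simply connected $T$-space $Z$ with isotropy groups in $C$.
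\end{prop}

\begin{proof}
With $W$ as in Proposition \ref{prop:bundles}, put
\[
Z=\|\sigma\mapsto W(\min\sigma,\max\sigma)\|_1,\qquad N(U,H)=\|\sigma\mapsto W(U,\max\sigma)\|_H.
\]
This makes sense because passing to a face enlarges $\min\sigma$ and shrinks $\max\sigma$. The points of $Z$ over the interior of $\Delta_\sigma$ have isotropy group $\min\sigma\in C$. Consequently
\[
Z^H=\|\sigma\mapsto W(\min\sigma,\max\sigma)\|_H\qquad\text{for }H\in C.
\]
For $\sigma\in\Sigma_H$ we have $U\subset H\subset\min\sigma$. The structure maps from $W(U,\max\sigma)$ to $W(\min\sigma,\max\sigma)$ and to $W(U,H)$ therefore define $T/U$-maps
\[
Z^H\xleftarrow{\ \alpha\ }N(U,H)\xrightarrow{\ \beta\ }W(U,H).
\]
For $(U,H)\leq(U',H')$, the inclusion $\Sigma_{H'}\subset\Sigma_H$ and the maps $W(U',\max\sigma)\to W(U,\max\sigma)$ give a map $N(U',H')\to N(U,H)$. This makes $N$ a functor for which $\alpha$ and $\beta$ are natural.

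The map $\alpha$ is a weak equivalence by Proposition \ref{prop:bundles}(ii) and the gluing lemma. As for $\beta$, note that $\Sigma_H$ is a cone with apex $H$, and that adding $H$ to a chain does not change its maximum. So moving the simplex coordinate linearly to the apex is a well defined deformation retraction of $N(U,H)$ onto the piece $W(U,H)$ over the apex. Its end map is $\beta$, which is thus a homotopy equivalence.

It follows that every $Z^K=Z^{m(K)}$ has simply connected components. Moreover, $\alpha$ and $\beta$ induce natural weak equivalences of Borel constructions over $B(T/U)$. Now apply Proposition \ref{prop:bundles}(iii).
\end{proof}

\subsection{Attaching cells}

We call an equivariant CW-complex \emph{degreewise finite} if it has finitely many cells in each dimension.

\begin{lem}\label{lem:cells}
Let $G$ be a torus, and let $Z$ be a $G$-space with simply connected path components such that $H^*_G(Z)$ is of finite type. Let $f\colon X\to Z$ be a $G$-map from a degreewise finite $G$-CW-complex. By attaching free cells to $X$ one can extend $f$ to a $G$-map $X'\to Z$ which is a rational equivalence, where $X'$ is degreewise finite and has simply connected path components. If $H^*_G(Z,X)$ is finite dimensional, then finitely many cells suffice.
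\end{lem}

\begin{proof}
A map $S^{k-1}\to X$, together with an extension over $D^k$ of its composite with $f$, determines a free cell $G\times D^k$ on $X$ and an equivariant extension of $f$. After a homotopy the sphere lies in the equivariant $(k-1)$-skeleton, so the result is again a $G$-CW-complex. The Borel construction of $(G\times D^k,G\times S^{k-1})$ is homotopy equivalent to $(D^k,S^{k-1})$. Hence attaching finitely many cells does not affect whether $H^G_*(Z,X)$ is finite dimensional.

Both $X$ and $Z$ have finitely many components, so finitely many $0$-cells and $1$-cells make $f$ bijective on $\pi_0$. The equivariant $1$-skeleton is a finite graph of tori, so the fundamental groups of $X$ are finitely generated. We kill them by finitely many $2$-cells, over which $f$ extends since the components of $Z$ are simply connected. Cells of dimension $\geq2$ do not alter $\pi_0$ and create no new fundamental group.

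If $f$ is not yet a rational equivalence, let $k\geq2$ be minimal with $H_k(Z,X)\neq0$. By the Serre spectral sequence of the pair, $k$ is also the lowest degree in which $H^G_*(Z,X)$ is nonzero, and $H_k(Z,X)\cong H^G_k(Z,X)$. This vector space is finite dimensional. By the rational Hurewicz theorem, applied to each component, it has a basis represented by maps $(D^k,S^{k-1})\to(Z,X)$. Attach the corresponding free cells to obtain $X_1$. Then $H^G_*(X_1,X)$ is concentrated in degree $k$ and maps isomorphically onto $H^G_k(Z,X)$. The sequence of the triple gives
\[
H^G_i(Z,X_1)=0\quad(i\leq k),\qquad H^G_i(Z,X_1)\cong H^G_i(Z,X)\quad(i>k).
\]
Repeat this step, and let $X'$ be the union. Each step removes the lowest nonzero degree of $H^G_*(Z,X)$ and leaves the others unchanged. So $H_*(Z,X')=0$, and the process stops if $H^G_*(Z,X)$ is finite dimensional.
\end{proof}

\begin{thm}\label{thm:main}
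Let $\uA$ be a $\D$-system with a cohomology $\uR$-structure.
\begin{enumerate}[(i)]
\item It is equivalent to $\APL{X}$ for a $T$-simply connected $T$-CW-complex $X$ of $T$-finite $\Q$-type with isotropy groups in $C$ if and only if it is admissible. One can then take $X$ degreewise finite.
\item For admissible $\uA$, one can take $X$ finite if and only if $\uA$ satisfies \textbf{(LC)} and each $H^*(\uA(U,H))$ is finitely generated over $R_{T/U}$.
\end{enumerate}
\end{thm}

\begin{proof}
The conditions are necessary by Lemma \ref{lem:necessary}. Conversely, let $\uA$ be admissible, extend it to $\E$, and take $Z$ from Proposition \ref{prop:gluing}.

(i) List the groups in $C$ so that each comes after all groups strictly containing it. We build a $T$-map $X\to Z$, starting from $X=\emptyset$. At the step for $H$, apply Lemma \ref{lem:cells} to $G=T/H$ and $X^H\to Z^H$. This is allowed since $H^*_G(Z^H)\cong H^*(\uA(H,H))$ is of finite type. Attach the resulting cells $T/H\times D^k$ to $X$. They do not change $X^K$ for any earlier group $K$, because $K\not\subset H$.

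In the end $X$ is degreewise finite, hence of $T$-finite $\Q$-type, and its isotropy groups lie in $C$. For every $H\in C$ the components of $X^H$ are simply connected and $X^H\to Z^H$ is a rational equivalence. Thus $X$ is $T$-simply connected, and $\APL{Z}\to\APL{X}$ is a quasi isomorphism which respects the cohomology $\uR$-structures.

(ii) Assume \textbf{(LC)} and finite generation. Suppose inductively that the complex $X$ built before the step for $H$ is finite, and put $G=T/H$. By Lemma \ref{lem:cells} it suffices to show that $M=H^*_G(Z^H,X^H)$ is finite dimensional. This module is finitely generated over $R_G=\Q[V_H]$, since $H^*_G(Z^H)$ and $H^*_G(X^H)$ are.

Let $\mathfrak{p}\subset R_G$ be a prime other than the maximal ideal $(V_H)$. Then $\mathfrak{p}\cap V_H$ is a proper subspace of $V_H$, so it equals $V_K$ for some $K\supsetneq H$ such that $K/H$ is a torus. The set $S_G(K)$ does not meet $\mathfrak{p}$. Consider the square
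\[
\xymatrix{
H^*_G(Z^H)\ar[r]\ar[d] & H^*_G(X^H)\ar[d]\\
H^*_G(Z^{m(K)})\ar[r] & H^*_G(X^{m(K)}).
}
\]
The lower map is bijective because $m(K)\supsetneq H$ was treated earlier. The vertical maps become bijective after inverting $S_G(K)$, the left one by \textbf{(LC)} and the right one by Lemma \ref{lem:necessary}(ii). So the upper map becomes bijective as well, and $M_\mathfrak{p}=0$. Hence $M$ is a finitely generated module with support in $\{(V_H)\}$, and it is therefore finite dimensional.
\end{proof}

\end{document}
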